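\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathsf K}\newcommand{\D}{\mathsf D}\newcommand{\E}{\mathsf E}
\newcommand{\B}{\mathsf B}\newcommand{\Q}{\mathsf Q}\newcommand{\Hm}{\mathsf H}
\newcommand{\Tm}{\mathsf T}\newcommand{\M}{\mathsf M}\newcommand{\Gm}{\mathsf G}
\newcommand{\Cm}{\mathsf C}\newcommand{\I}{\mathsf I}\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathsf e}\newcommand{\bv}{\mathsf b}\newcommand{\cv}{\mathsf c}
\newcommand{\T}{\mathrm T}\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On Closed Forms for the Gaussian-Quadratic Rate-Distortion Function
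under Individual Distortion Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the rate-distortion function (RDF) of a Gaussian vector with a separate mean-square constraint on each of its $N$ components. Chen et al. recently found the complete RDF, in seven regions, for one central component and $N-1$ equicorrelated peripheral components that share a constraint. We extend this theorem in two directions and find where such formulas end. First, we obtain the complete RDF in closed form for two homogeneous clusters of arbitrary sizes, such as two circulant sources with a common cross-correlation. Next, for arbitrary constraints, we give an explicit achievable rate within $0.21$ bit of the RDF for every one-factor covariance, and one within $1.23$ bits for every covariance in the seven-region theorem. These gaps are for the whole vector and do not depend on $N$. Finally, we show that no closed form can remove them. A fixed covariance has a closed-form RDF for all constraints if and only if the source splits into independent scalars and pairs. In the seven-region setting with a correlated central component, a third constraint value on one peripheral component already rules out a closed form.
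\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ensor} arrays and learning systems produce correlated data whose components are needed with different accuracies. The least rate at which such data can be stored is the rate-distortion function (RDF). For a Gaussian vector with covariance $\K$ and error covariance $\D$, two criteria are standard.
\begin{itemize}
\item \textbf{Sum distortion criterion:} Only $\tr\D$ is constrained. Reverse water-filling on the eigenvalues of $\K$ gives the RDF~\cite{cover}.
\item \textbf{Individual distortion criteria:} Each component must satisfy $\D_{ii}\le e_i$. The constraints do not survive diagonalization of $\K$, and explicit solutions are scarce.
\end{itemize}

Xiao and Luo~\cite{xiao} solved the second problem for $N=2$; see also~\cite{lapidoth}. For general $N$ they gave the Hadamard lower bound, which is tight under the semidefinite condition (SDC) $\K\succeq\diag(e_1,\dots,e_N)$. Stylianou et al.~\cite{sty21,sty25} considered two vectors with one trace constraint each. For sources in canonical variable form, their general solution is a system of nonlinear equations, which becomes explicit for equal constraints.

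The closest work is that of Chen et al.~\cite{chen,chenconf}. Their two-type correlation (2-TC) source has one central component and $N-1$ equicorrelated peripheral ones. Their main result~\cite[Theorem~8]{chen} is its complete RDF under two-type distortion (2-TD) constraints, where all peripheral components share one constraint. For arbitrary constraints, their formula requires the SDC. When the constraints are independent and uniform, this has exponentially small probability~\cite[Theorem~5]{chen}.

Three questions remain. Is there a complete solution for a richer covariance? What can be said explicitly when the constraints are arbitrary and the SDC fails? Does a general closed form exist? Our contributions are as follows.
\begin{itemize}
\item For arbitrary covariance and constraints, Theorem~\ref{thm:had} expresses the RDF as a supremum of Hadamard bounds. Theorem~\ref{thm:nogo} uses it to classify the covariances whose RDF has a closed form. It also shows, for every $N\ge3$, that~\cite[Theorem~8]{chen} has no closed-form extension to three constraint values.
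\item For one-factor covariances and for the hierarchical $n$-TC class of~\cite{chen}, Theorems~\ref{thm:factor} and~\ref{thm:ntc} give explicit rates for all constraints, with errors bounded independently of $N$. For one-factor 2-TC sources with uniform random constraints, the mean error is $O(1/N)$ (Corollary~\ref{cor:random}).
\item For two homogeneous clusters under 2-TD constraints, Theorem~\ref{thm:cluster} gives the exact RDF and the optimal distortion matrix on the whole distortion plane. The covariance may have on the order of $N$ free parameters. The two-parameter family of~\cite[Theorem~8]{chen} is the case where one cluster is a single component and the other is equicorrelated.
\end{itemize}

\subsubsection*{Organization}
Sections~\ref{sec:model} and~\ref{sec:prior} give the model and the known results that we use. Sections~\ref{sec:arb}, \ref{sec:ntc} and~\ref{sec:cluster} treat arbitrary, $n$-TC and two-cluster covariances. Section~\ref{sec:concl} concludes, and the appendices contain the proofs.

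\subsubsection*{Notation}
We write $[N]=\{1,\dots,N\}$ and $[x]^+=\max\{x,0\}$, and $\log$ has base 2. The all-ones vector is $\one$ and the $i$-th unit vector is $\varepsilon_i$. The principal submatrix on $\cS$ is $\K[\cS]$. For symmetric $\M$, the operations $\min\{\M,t\}$ and $\max\{\M,t\}$ act on the eigenvalues. The \emph{graph} of $\M$ joins $i\ne j$ when $\M_{ij}\ne0$. A positive definite matrix and its inverse have the same connected components.

\section{System Model}\label{sec:model}

\subsection{Setup}
The source emits independent copies of $\mathbf X\sim\mathcal N(0,\K)$ in $\mathbb R^N$, with $\K\succ0$. The constraint vector $\ev$ has positive entries, and $\E=\diag(\ev)$. By scaling we take $\K_{ii}=1$ and $e_i\le1$, except in Lemmas~\ref{lem:maxdet}--\ref{lem:sub} and Theorems~\ref{thm:had} and~\ref{thm:factor}, which need no normalization.

For $n\in[N-1]$, the \emph{$n$-TC class} of~\cite{chen} consists of the covariances with $\K_{ij}=\rho_{\min\{i,j,n\}}$ for $i\ne j$. The correlations may have either sign.

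\subsection{Definition of RDF}
The RDF $R(\K,\ev)$ is the infimum of the rates, in bits per source vector, of block codes whose mean-square error on component $i$ is asymptotically at most $e_i$ for every $i$.

\section{Prior Results}\label{sec:prior}

\begin{lemma}[\cite{xiao}]\label{lem:maxdet}
$R(\K,\ev)$ is the minimum of $\frac12\log(\det\K/\det\D)$ over $0\prec\D\preceq\K$ with $\D_{ii}\le e_i$ for all $i$.
\end{lemma}

We call such $\D$ \emph{feasible} and denote the minimizer by $\D^\star$. By~\cite[Theorem~2]{chen}, the rank of $\K-\D^\star$ is at most the number of positive eigenvalues of $\K-\E$. We use the Karush-Kuhn-Tucker conditions in the following form.

\begin{lemma}[{\cite{boyd}, \cite[Appendix~A]{chen}}]\label{lem:kkt}
For $\Q\succeq0$, the function $\tr(\Q\D)-\ln\det\D$ has a unique minimizer $\D(\K,\Q)$ on $0\prec\D\preceq\K$. Within that set it is characterized by
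\begin{equation}\label{eq:kkt}
\D^{-1}\succeq\Q,\qquad(\D^{-1}-\Q)(\K-\D)=0.
\end{equation}
A feasible $\D$ is optimal if and only if $\D=\D(\K,\Q)$ for a diagonal $\Q\succeq0$ with $\Q_{ii}(e_i-\D_{ii})=0$ for all $i$.
\end{lemma}

The next lemma is standard.

\begin{lemma}\label{lem:sub}
If $0\prec\D\preceq\K$, then $\det\K/\det\D\ge\det\K[\cS]/\det\D[\cS]$. Every $0\prec\D_0\preceq\K[\cS]$ equals $\D[\cS]$ for some such $\D$ that attains equality. In particular, components with $e_i\ge\K_{ii}$ can be deleted without changing the RDF.
\end{lemma}
\begin{IEEEproof}
The inequality follows from the monotonicity of Schur complements~\cite{horn}. For equality, write $\mathbf X=\mathsf A\mathbf X_{\cS}+\mathbf Z$ with $\mathbf Z$ independent of $\mathbf X_{\cS}$, and take $\D=\mathsf A\D_0\mathsf A^\T+\operatorname{Cov}\mathbf Z$.
\end{IEEEproof}

\section{Source Compression with Arbitrary Covariance and Distortion Constraints}\label{sec:arb}

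In this section, we first make the Hadamard bound tight and then decide when the RDF has a closed form.

\subsection{An Enhanced Hadamard Bound}

\begin{theorem}\label{thm:had}
For every $\K$ and $\ev$,
\begin{equation}\label{eq:had}
R(\K,\ev)=\sup_{\B\succeq0}\ \frac12\log\frac{\det(\K+\B)}{\prod_{i=1}^N(e_i+\B_{ii})}.
\end{equation}
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
Adding $\B$ to both $\K$ and $\D$ cannot raise their determinant ratio. A suitable $\B$ is built from the Lagrange multipliers. Details are in Appendix~\ref{app:had}.
\end{IEEEproof}

The Hadamard bound is the choice $\B=0$. Tightening a Gaussian converse by auxiliary noise is an idea of Ozarow~\cite{ozarow}. Absorbing a multiplier into a covariance is the enhancement method of~\cite{wss}, used for sources in~\cite{rahman}. Theorem~\ref{thm:had} applies these ideas to the present problem.

\subsection{Existence of a Closed Form}

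We use Liouville's notion of a closed form~\cite{khov}.

\begin{definition}
A function of $\ev$ is \emph{Liouvillian} on an open set if it agrees there with an element of the last field of a tower $\CC(\ev)=F_0\subset\dots\subset F_m$ of fields of meromorphic functions on a connected complex neighborhood. Here $F_{k+1}=F_k(\xi_k)$, and either all $\partial_i\xi_k$ lie in $F_k$ or all $\partial_i\xi_k/\xi_k$ lie in $F_k$.
\end{definition}

Away from singularities, this covers every finite expression built from arithmetic, radicals, exponentials, logarithms, trigonometric functions and their inverses, and antiderivatives.

\begin{theorem}\label{thm:nogo}
Fix $\K$.
\begin{enumerate}
\item If every connected component of the graph of $\K$ has at most two vertices, the RDF is a sum of scalar and bivariate RDFs, and so is piecewise in closed form. Otherwise, there is a nonempty open set $\mathcal O\subset(0,1)^N$ such that $R(\K,\cdot)$ is not Liouvillian on any nonempty open subset of $\mathcal O$.
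\item If $N=3$ and the graph is connected, $\mathcal O$ can be chosen so that $2^{2R(\K,\ev)}$ is algebraic of degree exactly $10$ over $\CC(\ev)$ on it.
\item If $\K$ is 2-TC with $N\ge3$ and $\rho_1\ne0$, the negative conclusion of part 1 also holds for the function of three variables $R(\K,(e_1,e_2,e_3,\dots,e_3))$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
Where $\B=\bv\bv^\T$ attains Eq.~\eqref{eq:had}, $\ev$ is a rational function of $\bv$. In three variables its inverse has 10 or 11 branches up to sign. Their monodromy group is transitive and has order divisible by 3, so it is not solvable. Induction on $N$ gives the general case. Details are in Appendix~\ref{app:nogo}.
\end{IEEEproof}

Galois obstructions are known for other optimization problems~\cite{bajaj,kalra}. Theorem~\ref{thm:nogo} needs no genericity assumption. It applies, for example, to each equicorrelated source and each stationary Gauss-Markov source with $N\ge3$ and nonzero correlation. A closed form must therefore allow an error or restrict the constraints. The next two sections take these routes in turn.

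\section{Source Compression with $n$-TC Covariance and Arbitrary Distortion Constraints}\label{sec:ntc}

\subsection{One-Factor Covariance}

Let $\K=\Psi+\mathsf u\mathsf u^\T$, where $\Psi=\diag(\psi_1,\dots,\psi_N)\succ0$ and all $u_i\ne0$. A 2-TC covariance with $0<\rho_1^2<\rho_2$ has this form, with $u_1=\rho_1/\sqrt{\rho_2}$ and $u_i=\sqrt{\rho_2}$ for $i\ge2$. Put
\[
g_i=\frac{u_i^2}{\psi_i},\qquad
\theta_i=\min\Big\{1,\frac{[e_i-\psi_i]^+}{u_i^2}\Big\},\qquad
a_i=\sqrt{1-\theta_i}.
\]
Define the water levels $\theta\in(0,1]$ and $y\in[0,1)$ as the unique solutions of
\begin{equation}\label{eq:levels}
\theta+\sum_i g_i[\theta-\theta_i]^+=1,\qquad y=\sum_i g_i[a_i-y]^+.
\end{equation}
If the components are sorted so that $\theta_1\le\dots\le\theta_N$, these are
\[
\theta=\min_{k}\frac{1+\sum_{i\le k}g_i\theta_i}{1+\sum_{i\le k}g_i},\qquad
y=\max_{k}\frac{\sum_{i\le k}g_ia_i}{1+\sum_{i\le k}g_i}.
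\]

\begin{theorem}\label{thm:factor}
Let $V=1-y^2-\sum_ig_i([a_i-y]^+)^2$, and set
\[
R^\ell=\frac12\sum_i\Big[\log\frac{\psi_i}{e_i}\Big]^++\frac12\log\frac1\theta,\qquad
R^u=\frac12\sum_i\Big[\log\frac{\psi_i}{e_i}\Big]^++\frac12\log\frac1V.
\]
For every $N$ and $\ev$,
\begin{equation}\label{eq:gap}
R^\ell\le R(\K,\ev)\le R^u\le R^\ell+\tfrac12\log\tfrac43.
\end{equation}
Moreover, $R(\K,\ev)=R^u$ if $e_i\le\psi_i$ for all $i$, and also if $e_i\ge\psi_i$ for all $i$.
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
The encoder first describes one linear combination of the components. It is chosen to leave independent errors on the components with $e_i\le\psi_i$, which are then refined separately. The converse keeps only the components with $\theta_i<\theta$. Details are in Appendix~\ref{app:factor}.
\end{IEEEproof}

The first term of each rate pays for the private parts of the components, and the second pays for the common factor. The gap $\frac12\log\frac43<0.21$ bit is a worst case. It is much smaller under the random constraints considered in~\cite{chen}.

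\begin{corollary}\label{cor:random}
Let $\K$ be 2-TC with fixed $0<\rho_1^2<\rho_2<1$, and let the $e_i$ be independent and uniform on $(0,1]$. Then $\mathbb E[R^u-R^\ell]=O(1/N)$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:factor}.
\end{IEEEproof}

\subsection{The Whole $n$-TC Class}

For an $n$-TC covariance, set $h_0=0$ and, for $1\le i\le n-1$,
\[
v_i=1-h_{i-1},\qquad h_i=h_{i-1}+(\rho_i-h_{i-1})^2\,\frac{[v_i-e_i]^+}{v_i^2}.
\]
Let $\psi=1-\rho_n$ and $\sigma=\rho_n-h_{n-1}$. If $\sigma>0$, let $R_{\rm p}$ be the rate $R^u$ for the covariance $\psi\I+\sigma\one\one^\T$ and the constraints $e_n,\dots,e_N$. If $\sigma\le0$, let
\begin{equation}\label{eq:neg}
R_{\rm p}=\frac12\sum_{i\ge n}\Big[\log\frac\psi{e_i}\Big]^+
+\frac12\log\Big(1+\frac\sigma{\psi^2}\sum_{i\ge n}[\psi-e_i]^+\Big).
\end{equation}

\begin{theorem}\label{thm:ntc}
Let $\overline R=R_{\rm p}+\frac12\sum_{i<n}[\log(v_i/e_i)]^+$. For every $n$-TC covariance and every $\ev$,
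\[
0\le\overline R-R(\K,\ev)\le\frac{n-1}2+\frac1{2\ln2}.
\]
In particular, the gap is below $1.23$ bits on the whole 2-TC class.
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
The central components are described one at a time. Each loses at most half a bit, as in the argument of Lastras and Berger~\cite{lastras}. The remaining error is equicorrelated. Details are in Appendix~\ref{app:ntc}.
\end{IEEEproof}

\section{Source Compression with Two-Cluster Covariance and 2-TD Constraints}\label{sec:cluster}

\subsection{Two-Cluster Class for Covariance Modeling}

\begin{definition}
A covariance is \emph{homogeneous} if $\one$ is an eigenvector and each of its powers has a constant diagonal. A \emph{two-cluster} covariance has the form
\[
\K=\begin{pmatrix}\K_1&\gamma\one\one^\T\\ \gamma\one\one^\T&\K_2\end{pmatrix}\succ0,
\]
where $\K_j$ is homogeneous of size $n_j\ge1$.
\end{definition}

Every covariance invariant under a transitive permutation group is homogeneous. This includes all circulant covariances. In this section $e_j$ denotes the constraint on each component of cluster $j$. For $\gamma=0$ the problem separates into two classical reverse water-fillings. Otherwise we may take $\gamma>0$, by changing the sign of one cluster.

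Let $\K_j\one=\kappa_j\one$, and let $\mu_{j,1}\ge\dots\ge\mu_{j,n_j-1}$ be the eigenvalues of $\K_j$ on $\one^\perp$. Define
\[
r=\gamma\sqrt{\frac{n_1n_2}{\kappa_1\kappa_2}}\in(0,1),\qquad
\Cm=\begin{pmatrix}1&r\\r&1\end{pmatrix},\qquad
W_j(t)=\sum_k\min\{t,\mu_{j,k}\},
\]
and $\omega(s)=1-2rs+s^2$.

\subsection{Main Results}

\begin{theorem}[Complete RDF for two clusters]\label{thm:cluster}
For every $(e_1,e_2)\in(0,1]^2$, at least one of the cases below applies. In any case that applies,
\begin{equation}\label{eq:rdf}
R(\K,\ev)=\frac12\log\frac{1-r^2}{\det\Gm}
+\frac12\sum_{j=1}^2\sum_{k=1}^{n_j-1}\Big[\log\frac{\mu_{j,k}}{t_j}\Big]^+ .
\end{equation}
\begin{itemize}
\item[(a)] The solutions of $t_j+W_j(t_j)=n_je_j$ satisfy $t_1<\kappa_1$ and $(\kappa_1-t_1)(\kappa_2-t_2)\ge n_1n_2\gamma^2$. Then $\Gm=\diag(t_1/\kappa_1,t_2/\kappa_2)$.

\item[(b)] The equations $\kappa_j+W_j(t_j)=n_je_j$ have finite solutions with $t_1>\kappa_1$ and $(t_1-\kappa_1)(t_2-\kappa_2)\ge n_1n_2\gamma^2$. Then $\Gm=\Cm$.

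\item[(c)] For $(j,i)=(1,2)$ or $(2,1)$, a solution $t_j\in(0,\infty]$ of $\min\{t_j,\kappa_j\}+W_j(t_j)=n_je_j$ satisfies $n_i(1-e_i)\le\kappa_ir^2p$, where $p=[1-t_j/\kappa_j]^+$. Then $t_i=\infty$ and $\Gm=\Cm-p\,\Cm\varepsilon_j\varepsilon_j^\T\Cm$.

\item[(d)] There are integers $0\le m_j<n_j$ and a root $s\in(r,1/r)$ of the equation, of degree at most four,
\begin{align}
&s\big[m_1(1-r^2)-x_1(1-rs)\big]\big[m_2\omega(s)+s(s-r)\big]\notag\\
&\qquad=\big[m_2s(1-r^2)-x_2(s-r)\big]\big[m_1\omega(s)+1-rs\big],\label{eq:quartic}
\end{align}
where $x_j=(n_je_j-\sum_{k>m_j}\mu_{j,k})/\kappa_j-1$, that pass the following test. With
\begin{gather}
p=\frac{m_1(1-r^2)-x_1(1-rs)}{m_1\omega(s)+1-rs},\label{eq:p}\\
\Delta=1-r^2-p\,\omega(s),\qquad
t_1=\frac{\kappa_1\Delta}{1-rs},\qquad t_2=\frac{\kappa_2s\Delta}{s-r},\label{eq:t}
\end{gather}
we have $0<p\le r/s$, and exactly $m_j$ of the $\mu_{j,k}$ exceed $t_j$. Then $\Gm=\Cm-p\,(1,s)^\T(1,s)$ and $\det\Gm=\Delta$.
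\end{itemize}
Eq.~\eqref{eq:quartic} is never an identity when the test is passed. In all cases, $\D^\star$ has eigenvalue $\min\{\mu_{j,k},t_j\}$ on the eigenvector of $\mu_{j,k}$. On the two normalized cluster indicator vectors, it has the matrix $(\sqrt{\kappa_i\kappa_j}\,\Gm_{ij})_{i,j}$.
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
The source splits into $N-2$ independent modes and one correlated pair of cluster averages. Each cluster has a water level $t_j$. The cases correspond to an infinite level or to the rank of the reconstruction of the pair. Details are in Appendix~\ref{app:cluster}.
\end{IEEEproof}

Cases (a)--(c) need only piecewise linear equations, and case (d) is solvable by radicals. The region of case (d) is the image of $\{r<s<1/r,\ 0<p\le r/s\}$ under
\begin{equation}\label{eq:map}
n_1e_1=\kappa_1(1-p)+W_1(t_1),\qquad n_2e_2=\kappa_2(1-ps^2)+W_2(t_2),
\end{equation}
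with $t_j$ from Eq.~\eqref{eq:t}. Its internal boundaries $t_j=\mu_{j,k}$ are linear in $p$, so they are rational curves in $s$.

To recover~\cite[Theorem~8]{chen}, take $n_1=1$, $n_2=N-1$, $\gamma=\rho_1$ and $\mu_{2,k}=1-\rho_2$. Case (a) gives the regions $\mathcal R_0$ and $\mathcal R_5$ of that theorem. Case (c) gives $\mathcal R_2$, $\mathcal R_3$ and $\mathcal R_6$, and case (d) gives $\mathcal R_1$ and $\mathcal R_4$. There $m_1=0$, so the factor $1-rs$ cancels from Eq.~\eqref{eq:quartic}. This explains why a cubic suffices in $\mathcal R_4$.

\section{Conclusion}\label{sec:concl}

The seven-region RDF extends exactly to two homogeneous clusters of any sizes. With arbitrary constraints, no source with three connected components has a closed-form RDF. For one-factor and $n$-TC sources, explicit rates nevertheless determine it up to a constant independent of the source length. We do not claim that these constants are the best possible.

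\appendices

\section{Proof of Theorem~\ref{thm:had}}\label{app:had}

Let $\D$ be feasible and $\B\succeq0$. Since $\K^{-1}\preceq\D^{-1}$, Hadamard's inequality gives
\[
\frac{\det(\K+\B)}{\det\K}=\det(\I+\B^{1/2}\K^{-1}\B^{1/2})
\le\frac{\det(\D+\B)}{\det\D}\le\frac{\prod_i(e_i+\B_{ii})}{\det\D}.
\]
Hence the RDF is at least the supremum.

Conversely, Lagrange duality gives $(2\ln2)R(\K,\ev)=\sup_{\mathsf q\ge0}L(\mathsf q)$, where
\[
L(\mathsf q)=\min_{0\prec\D\preceq\K}\Big[\ln\frac{\det\K}{\det\D}+\sum_iq_i(\D_{ii}-e_i)\Big].
\]
As $L$ is finite and concave, it suffices to consider $\mathsf q>0$. Put $\Tm=\diag(1/q_i)$ and
\[
\M=\Tm^{-1/2}\K\Tm^{-1/2},\qquad \D=\Tm^{1/2}\min\{\M,1\}\Tm^{1/2},\qquad\B=\Tm-\D\succeq0.
\]
Then $0\prec\D\preceq\K$ and $\K+\B=\Tm^{1/2}\max\{\M,1\}\Tm^{1/2}$, so $\det\K/\det\D=\det(\K+\B)\prod_iq_i$. Also
\[
q_i(\D_{ii}-e_i)=1-q_i(e_i+\B_{ii})\le-\ln\big(q_i(e_i+\B_{ii})\big).
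\]
Therefore $L(\mathsf q)\le\ln\big(\det(\K+\B)/\prod_i(e_i+\B_{ii})\big)$, as required.

\section{Proof of Theorem~\ref{thm:nogo}}\label{app:nogo}

For a real matrix $\Hm\succ0$ and positive integer weights $\ell_i$, define
\begin{equation}\label{eq:phi}
\cv=\Hm\bv,\qquad w=1+\bv^\T\cv,\qquad\Phi_i(\bv)=\frac{wb_i}{c_i}-\frac{b_i^2}{\ell_i}.
\end{equation}
The weights are $1$ unless stated otherwise. Call $\Phi$ \emph{unsolvable} if it is dominant and the Galois closure of $\CC(\bv)$ over $\CC(\Phi_1,\dots,\Phi_N)$ has a non-solvable group.

\subsection{A Rational Parametrization of the RDF}

Let $\Hm=\K^{-1}$, $t_i=wb_i/c_i$ and $\Tm=\diag(t_i)$. Call a real $\bv$ \emph{admissible} if all $b_ic_i>0$ and $\M=\Tm^{-1/2}\K\Tm^{-1/2}$ has $N-1$ eigenvalues greater than $1$. This is an open condition.

\begin{lemma}\label{lem:adm}
If $\bv$ is admissible and $\ev=\Phi(\bv)$, then $\ev\in(0,1]^N$ and $\B=\bv\bv^\T$ attains Eq.~\eqref{eq:had}. Admissible vectors exist if the graph of $\K$ is connected. If $\K$ is 2-TC with $\rho_1\ne0$, one exists with $b_2=\dots=b_N$.
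\end{lemma}
\begin{IEEEproof}
Since $\Tm^{-1}\bv=\cv/w$, the vector $\mathsf v=\Tm^{-1/2}\bv$ satisfies $\M\mathsf v=\mathsf v/w$ and $\|\mathsf v\|^2=1-1/w$. Thus $\min\{\M,1\}=\I-\mathsf v\mathsf v^\T$, and $\D=\Tm-\bv\bv^\T$ satisfies $0\prec\D\preceq\K$. Its diagonal is $\ev$, and
\begin{equation}\label{eq:val}
\frac{\det\K}{\det\D}=\frac{w\det\K}{\prod_it_i}=\frac{\det(\K+\bv\bv^\T)}{\prod_i(e_i+b_i^2)}.
\end{equation}
By Theorem~\ref{thm:had}, both $\D$ and $\bv\bv^\T$ are optimal.

For existence, write $\Hm=\left(\begin{smallmatrix}\Hm_{11}&\mathsf h^\T\\\mathsf h&\Hm'\end{smallmatrix}\right)$. Take $\Q'=\diag(q_2,\dots,q_N)$ with large entries, and put
\[
q_1=\Hm_{11}+\mathsf h^\T(\Q'-\Hm')^{-1}\mathsf h,\qquad
\bv^0=\big(1,\ (\Q'-\Hm')^{-1}\mathsf h\big).
\]
With $\Q=\diag(q_1,\Q')$, the matrix $\Q-\Hm$ is positive semidefinite and its kernel is spanned by $\bv^0$.

The Neumann series of $b^0_j$ in the variables $1/q_i$ is a sum over walks from $1$ to $j$ in the graph of $\Hm$, with loops allowed. A shortest path has no chords, so it is the only walk that contributes its monomial. Hence all $b^0_j\ne0$ for generic large $\Q'$. In the 2-TC case $\mathsf h$ is a nonzero multiple of $\one$, and a large scalar $\Q'$ gives $b_2^0=\dots=b_N^0\ne0$.

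For $\bv=\epsilon\bv^0$ we have $\cv=\Q\bv$ and $\M=\Q^{1/2}\K\Q^{1/2}/w$. The matrix $\Q^{1/2}\K\Q^{1/2}$ has $N-1$ eigenvalues above $1$, and $w\to1$ as $\epsilon\to0$. So $\bv$ is admissible for small $\epsilon\ne0$.
\end{IEEEproof}

\subsection{Closed Forms Have Solvable Groups}

The following fact is classical~\cite{khov}. We prove the version that we need.

\begin{lemma}\label{lem:liou}
If a Liouvillian function is algebraic over $\CC(\ev)$, its minimal polynomial has a solvable Galois group.
\end{lemma}
\begin{IEEEproof}
Each $F_k$ is closed under partial derivatives and has field of constants $\CC$. Let $\Gamma_k$ be the Galois group of the polynomial over $F_k$. If $\xi_k$ is transcendental over $F_k$, then $\Gamma_{k+1}=\Gamma_k$.

If $\xi_k$ is algebraic, the derivations extend uniquely to the normal closure of $F_{k+1}/F_k$. They commute with its automorphisms, and the constants remain $\CC$. So the conjugates of $\xi_k$ differ from it by additive constants in the first case of the definition, and by constant factors in the second. Thus $F_{k+1}/F_k$ is an abelian extension.

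In all cases $\Gamma_{k+1}$ contains the commutator subgroup of $\Gamma_k$. The $m$-th derived subgroup of $\Gamma_0$ therefore fixes a root. It is normal in a transitive group, so it fixes every root and is trivial.
\end{IEEEproof}

\subsection{Three Variables}

\begin{lemma}\label{lem:three}
Let $N=3$, let the graph of $\Hm$ be connected, and let the weights be $(1,1,\ell)$. Put $d=10$ if $\ell=1$ and $d=11$ otherwise. Then $\Phi$ has degree $2d$ and is unsolvable.
\end{lemma}
\begin{IEEEproof}
For $\ev\in\CC^3$, consider the three cubics
\begin{equation}\label{eq:sys}
c_j(\ell_je_j+b_j^2)=\ell_jb_jw,\qquad j=1,2,3.
\end{equation}
Write $\ell(\cS)=\sum_{j\in\cS}\ell_j$. Since every $\Hm[\cS]$ is invertible,
\begin{equation}\label{eq:null}
b_jc_j=0\ \text{for all }j\quad\Longrightarrow\quad\bv=0.
\end{equation}

\textit{1) An upper bound on the number of solutions.}
Homogenize with a variable $z$. A solution with $z=0$ and support $\cS$ satisfies $b_jc_j=\ell_j\bv^\T\cv$ on $\cS$. By Eq.~\eqref{eq:null}, $\bv^\T\cv\ne0$, and summing gives $\ell(\cS)=1$. So the solutions at infinity are the coordinate points $\varepsilon_j$ with $\ell_j=1$. The equations are even in $z$, so each of these points has multiplicity at least $2$ when it is isolated. By B\'ezout's theorem, if Eq.~\eqref{eq:sys} has finitely many solutions, it has at most $27-2\#\{j:\ell_j=1\}=2d+1$, counted with multiplicity.

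\textit{2) The solutions at $\ev=0$.}
A nonzero solution with support $\cS$ satisfies $b_jc_j=\ell_jw$ on $\cS$. Summing gives $w(1-\ell(\cS))=1$, so $\ell(\cS)\ge2$ and $w$ is a nonzero constant. These quadrics on $\CC^{\cS}$ have no common point at infinity, by Eq.~\eqref{eq:null}. Hence there are finitely many solutions.

On each open orthant of $\mathbb R^{\cS}$, the strictly convex function $\beta^\T\Hm[\cS]\beta-2\sum_{j\in\cS}\ell_j\ln|\beta_j|$ has a unique minimizer. It satisfies $\beta_j(\Hm[\cS]\beta)_j=\ell_j$; this is the usual matrix scaling argument~\cite{marshall}. If $\ell(\cS)\ge2$, then $\bv=\beta/\sqrt{1-\ell(\cS)}$ solves Eq.~\eqref{eq:sys}. This yields $3\cdot4+8=20$ solutions, and two more if $\ell\ge2$. With $\bv=0$, the bound $2d+1$ is attained.

Let $\mathcal U$ be the set of $\ev$ with exactly $2d+1$ distinct solutions. These solutions are simple by step 1. Simple solutions persist under perturbation, and so does finiteness of the projective solution set. Thus $\mathcal U$ is open. It is also constructible, hence Zariski open, and it contains $0$. The nonzero solutions form a covering $\mathcal Z\to\mathcal U$ with $2d$ sheets.

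\textit{3) Irreducibility.}
Take a branch $\bv(\ev)$ of $\mathcal Z$ near $0$, where $w\ne0$. Let $\cS=\{j:c_j\not\equiv0\}$, which is nonempty. For $k\notin\cS$, Eq.~\eqref{eq:sys} gives $b_k\equiv0$, so $\sum_{j\in\cS}\Hm_{kj}b_j\equiv0$. If $\cS\ne[3]$, connectivity then confines $\bv$ to a proper subspace of $\CC^{\cS}$. This is impossible, because $(\Phi_j(\bv))_{j\in\cS}=(e_j)_{j\in\cS}$ fills an open set.

So $c_1c_2c_3\ne0$ on a dense part of $\mathcal Z$, and that part is a Zariski open subset of the graph of $\Phi$. Hence $\mathcal Z$ is irreducible with function field $\CC(\bv)$, and $\Phi$ is dominant of degree $2d$. The Galois group equals the monodromy group of the covering~\cite{harris}. Let $\Gamma$ be its quotient acting on the $d$ pairs $\pm\bv$. This action is transitive.

\textit{4) The order of $\Gamma$ is divisible by $3$.}
Rescaling the $b_j$ and $e_j$, we may assume $\Hm_{jj}=1$. In the projective plane, consider the conic
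\[
b_1c_1-b_2c_2=b_1^2-b_2^2+b_3(\Hm_{13}b_1-\Hm_{23}b_2)=0
\]
and the ratio of cubic forms
\[
\varphi=\frac{b_3(b_3c_3-\ell b_1c_1)}{\ell c_3(b_1c_1+b_3c_3)}.
\]
A point of the conic where the denominator is nonzero has a unique representative $\pm\bv$ with $b_1c_1+b_3c_3=-1$. For it, $w=b_1c_1=b_2c_2$, and Eq.~\eqref{eq:sys} holds with $\ev=(0,0,\varphi)$. By step 2, $\varphi$ vanishes at only finitely many such points.

If $\Hm_{13}^2\ne\Hm_{23}^2$, the conic is irreducible, and $\varphi$ has degree at most $6$ on it. It vanishes, with nonzero denominator, at $(1:\pm1:0)$ and at the four points given by the minimizers $\beta$ of full support. Its degree is therefore $6$.

Otherwise, change the sign of $b_2$ if needed so that $\Hm_{13}=\Hm_{23}$. This entry is nonzero by connectivity. The conic contains the line $b_1=b_2$, on which $\varphi$ has degree at most $3$. It vanishes, with nonzero denominator, at $(1:1:0)$ and at the minimizers in the orthants $(+,+,\pm)$. These lie on the line by uniqueness. Its degree is therefore $3$.

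In both cases, $\mathcal Z/\pm$ contains an irreducible curve of degree $6$ or $3$ over the line $e_1=e_2=0$, which meets $\mathcal U$. Loops in that line generate a subgroup of $\Gamma$ with an orbit of size $6$ or $3$.

\textit{5) Non-solvability.}
We use two theorems of Galois~\cite{dixon}. A solvable transitive group of prime degree $p$ has order dividing $p(p-1)$, and a solvable primitive group has prime-power degree. Suppose that $\Gamma$ is solvable. If $d=11$, its order divides $110$. If $d=10$, it is imprimitive, and so embeds in a wreath product of solvable transitive groups of degrees $2$ and $5$. Their orders divide $2$ and $20$. In neither case does $3$ divide $|\Gamma|$, which contradicts step 4.
\end{IEEEproof}

\subsection{Any Number of Variables}

\begin{lemma}\label{lem:any}
If $N\ge3$ and the graph of $\Hm$ is connected, then $\Phi$ is unsolvable.
\end{lemma}
\begin{IEEEproof}
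We use induction, starting from Lemma~\ref{lem:three}. For $N\ge4$, number the vertices so that deleting vertex $N$ leaves a connected graph. No $c_i$ vanishes identically on the hyperplane $b_N=0$, because $N$ has a neighbor. Along this hyperplane $\Phi_N$ vanishes to order one. The other $\Phi_i$ restrict to the map $\Phi'$ of $\Hm[\{1,\dots,N-1\}]$, which is unsolvable by induction. The closure of the image of $\Phi$ is irreducible and strictly contains $\{e_N=0\}$, so $\Phi$ is dominant.

The $b_N$-adic valuation of $\CC(\bv)$ thus restricts to the $\Phi_N$-adic valuation of $\CC(\Phi)$. The residue extension is $\CC(b_1,\dots,b_{N-1})/\CC(\Phi')$. Extend the valuation to the Galois closure of $\CC(\bv)/\CC(\Phi)$. Its residue field is Galois over $\CC(\Phi')$, with a group that is a quotient of the decomposition group~\cite[Ch.~I, \S7]{serre}. If the group of $\Phi$ were solvable, that of $\Phi'$ would therefore be solvable too.
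\end{IEEEproof}

\subsection{Completion of the Proof}

\textit{Part 1.} Suppose first that the graph is connected and $N\ge3$. By dominance, the Jacobian of $\Phi$ is nonzero at some admissible point. So $\Phi$ has an analytic inverse $\bv(\ev)$, with admissible values, on a ball $\mathcal O$. The RDF is analytic there by Eq.~\eqref{eq:val}. For fixed $\ev\in\mathcal O$, the lower bound of Theorem~\ref{thm:had} with $\B=\bv(\ev)\bv(\ev)^\T$ touches the RDF at $\ev$. Their gradients agree, so
\begin{equation}\label{eq:grad}
\frac{\partial R}{\partial e_i}=-\frac1{(2\ln2)\,(e_i+b_i(\ev)^2)}.
\end{equation}
If $R$ were Liouvillian on an open part of $\mathcal O$, its tower would contain every $b_i^2$. After adjoining square roots it would contain $\CC(\bv)$. Lemma~\ref{lem:liou}, applied to a primitive element of $\CC(\bv)/\CC(\ev)$, then contradicts Lemma~\ref{lem:any}.

In general, the RDF is additive over connected components, by Lemma~\ref{lem:maxdet} and Fischer's inequality~\cite{horn}. If one component has at least three vertices, the same argument applies to its variables. The other $e_i$ are independent indeterminates and do not change the Galois group. Otherwise, each summand is $\frac12\log(1/e_i)$ or the bivariate RDF of~\cite{xiao}.

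\textit{Part 2.} By Eq.~\eqref{eq:val}, $Y=2^{2R}$ is an even rational function of $\bv$. Conversely, $\CC(\ev,Y)$ is closed under derivatives, so it contains every $t_i$ and $b_i^2$ by Eq.~\eqref{eq:grad}. It then contains $w$ by Eq.~\eqref{eq:val}. It contains every $b_i/b_j$, since an admissible $\bv$ spans the kernel of $\Hm-w\Tm^{-1}$. Thus it is the field of even functions, which has degree $10$ by Lemma~\ref{lem:three}.

\textit{Part 3.} Let $\ell=N-2$. The subspace $b_3=\dots=b_N$ is invariant under $\K$ and contains an admissible point. In the orthonormal coordinates $(b_1,b_2,\sqrt\ell\,b_3)$, the restriction of $\K$ has first row $(1,\rho_1,\sqrt\ell\rho_1)$, so its graph is connected. In these coordinates, $(\Phi_1,\Phi_2,\Phi_3)$ is the map of Lemma~\ref{lem:three}, and $\Phi_3=\dots=\Phi_N$. The proof of part 1 now applies, with an extra factor $\ell$ in Eq.~\eqref{eq:grad} for $i=3$.

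\section{Proofs of Theorem~\ref{thm:factor} and Corollary~\ref{cor:random}}\label{app:factor}

Let $\cF=\{i:e_i\le\psi_i\}$ and $g(\cS)=\sum_{i\in\cS}g_i$. The function
\[
f(z)=1-z^2-\sum_ig_i([a_i-z]^+)^2
\]
is concave, and $f'(y)=0$ by Eq.~\eqref{eq:levels}. Hence $V=\max f$.

\textit{1) The gap.}
Take $z=\sqrt{1-\theta}$. Then $a_i>z$ exactly when $\theta_i<\theta$, and in that case
\[
(a_i-z)^2=(\theta-\theta_i)\frac{a_i-z}{a_i+z}\le(\theta-\theta_i)\frac{1-z}{1+z}.
\]
Since $\sum_ig_i[\theta-\theta_i]^+=z^2$ and $\theta=1-z^2$,
\[
V\ge f(z)\ge\theta-z^2\,\frac{1-z}{1+z}=\theta\Big(1-\frac{z^2}{(1+z)^2}\Big)\ge\frac34\theta.
\]
This proves the last inequality of Eq.~\eqref{eq:gap}, and also $V>0$.

\textit{2) Achievability.}
For any vector $\xi$, the least-norm solution of $z\mathsf u+\Psi^{1/2}\mathsf x=\xi$ gives
\begin{equation}\label{eq:quad}
\xi^\T\K^{-1}\xi=\min_z\Big[z^2+\sum_ig_i(\xi_i/u_i-z)^2\Big].
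\end{equation}
Take $\xi_i=u_i\max\{a_i,y\}$. By Eq.~\eqref{eq:levels}, the minimum is attained at $z=y$, and it equals $1-V$. So $\D_1=\K-\xi\xi^\T$ is positive definite, with $\det\D_1=V\det\K$. Its diagonal satisfies
\[
(\D_1)_{ii}\le\psi_i+u_i^2\theta_i\le\max\{\psi_i,e_i\}.
\]
On $\cF$ we have $\xi_i=u_i$, so $\D_1[\cF]=\Psi[\cF]\succeq\E[\cF]$. Lemma~\ref{lem:sub}, applied to $\D_1$, gives $0\prec\D\preceq\D_1$ with $\D[\cF]=\E[\cF]$ and $\det\D_1/\det\D=\prod_{\cF}\psi_i/e_i$. This $\D$ is feasible and has rate $R^u$.

\textit{3) Converse.}
Let $\cS=\{i:\theta_i<\theta\}\supseteq\cF$, $\mathcal M=\cS\setminus\cF$ and $\eta=\sum_{\mathcal M}g_i\theta_i$. By Eq.~\eqref{eq:levels}, $\theta=(1+\eta)/(1+g(\cS))$.

For feasible $\D$, let $\delta_1\ge\delta_2\ge\cdots$ be the eigenvalues of $(\Psi^{-1/2}\D\Psi^{-1/2})[\mathcal M]$. This matrix is dominated by the identity plus a rank-one matrix, so $\delta_k\le1$ for $k\ge2$. Its trace is at most $|\mathcal M|+\eta$, because $e_i/\psi_i=1+g_i\theta_i$ on $\mathcal M$. With $x=\sum_{k\ge2}(1-\delta_k)\ge0$,
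\[
\prod_k\delta_k\le(1+\eta+x)\exp(-x)\le1+\eta.
\]
The bound is trivial if $\mathcal M$ is empty. By Fischer's inequality,
\[
\det\D[\cS]\le(1+\eta)\prod_{\cF}e_i\prod_{\mathcal M}\psi_i.
\]
Since $\det\K[\cS]=(1+g(\cS))\prod_{\cS}\psi_i$, Lemma~\ref{lem:sub} gives $R(\K,\ev)\ge R^\ell$.

\textit{4) Equality.}
If $\cF=[N]$, then $V=\theta=1/(1+g([N]))$. If all $e_i\ge\psi_i$, replace $e_i$ by $\min\{e_i,\K_{ii}\}$. The matrix $\K-\E$ then has at most one positive eigenvalue. By the rank bound recalled in Section~\ref{sec:prior}, $\D^\star=\K-\xi\xi^\T$ for some $\xi$. Feasibility gives $|\xi_i/u_i|\ge a_i$. By Eq.~\eqref{eq:quad},
\[
\det\D^\star/\det\K=1-\xi^\T\K^{-1}\xi\le\max_zf(|z|)=V.
\]
Hence $R(\K,\ev)\ge R^u$.

\textit{5) Proof of Corollary~\ref{cor:random}.}
Let $\cJ=\{i:a_i>y\}\supseteq\cF$. Dropping the terms outside $\cJ$ from $f$ leaves a concave function with value $V$ and derivative zero at $y$. Evaluating it at $g(\cJ)/(1+g(\cJ))$ and using $a_i\le1$ gives $V\ge1/(1+g(\cJ))$. By Eq.~\eqref{eq:levels}, both $\theta$ and $1-y$ are at most $1/(1+g(\cF))$. Therefore
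\[
R^u-R^\ell\le\frac12\log\frac{1+g(\cJ)}{1+g(\cF)}\le\frac{g(\cJ\setminus\cF)}{1+g(\cF)},
\]
and each $i\in\cJ$ has $\theta_i<1-y^2\le2/(1+g(\cF))$. Given $\cF$, each $\theta_i$ with $i\notin\cF$ is uniform on $(0,1]$. Thus
\[
\mathbb E[R^u-R^\ell]\le2g([N])\,\mathbb E\big[(1+g(\cF))^{-2}\big].
\]
Here $g([N])=O(N)$, and $g(\cF)$ is at least $g_2$ times a $\mathrm{Binomial}(N-1,1-\rho_2)$ variable. By Hoeffding's inequality, the last expectation is $O(N^{-2})$.

\section{Proof of Theorem~\ref{thm:ntc}}\label{app:ntc}

\textit{1) Removing a central component.}
For any $\K\succ0$, let $\lambda=[1/e_1-1/\K_{11}]^+$ and write $\mathsf A^\sharp=(\mathsf A^{-1}+\lambda\varepsilon_1\varepsilon_1^\T)^{-1}$. This operation is monotone, with $\mathsf A^\sharp\preceq\mathsf A$ and $\det\mathsf A/\det\mathsf A^\sharp=1+\lambda\mathsf A_{11}$.

Every matrix feasible for $\K^\sharp$ is feasible for $\K$. Conversely, if $\D$ is feasible for $\K$, then $\D^\sharp$ is feasible for $\K^\sharp$, and $\det\D/\det\D^\sharp\le1+\lambda e_1\le2$. Therefore
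\[
R(\K,\ev)\le\frac12\Big[\log\frac{\K_{11}}{e_1}\Big]^++R(\K^\sharp,\ev)\le R(\K,\ev)+\frac12.
\]
Explicitly, $\K^\sharp=\K-[\K_{11}-e_1]^+\K_{11}^{-2}\,\K\varepsilon_1\varepsilon_1^\T\K$. So $\K^\sharp_{11}\le e_1$, and component $1$ can be deleted by Lemma~\ref{lem:sub}.

For an $n$-TC covariance, $i\le n-1$ such steps leave $\K[\{i+1,\dots,N\}]-h_i\one\one^\T$. After $n-1$ steps we reach $\K'=\psi\I+\sigma\one\one^\T\succ0$. It remains to show that $R_{\rm p}$ is achievable for $\K'$ and within $1/(2\ln2)$ of its RDF. For $\sigma>0$ this follows from Theorem~\ref{thm:factor}.

\textit{2) The case $\sigma\le0$.}
Components with $e_i\ge\psi$ can be deleted by Lemma~\ref{lem:sub}. If none remain, both rates are zero. Otherwise, let $\K'$ and $\E$ refer to the $m$ remaining components, and let $\tau=\tr\E$. Then
\[
(\K')^{-1}=\psi^{-1}\I+\zeta\one\one^\T,\qquad\zeta=\frac{-\sigma}{\psi(\psi+m\sigma)}\ge0.
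\]
The matrix $\D=(\E^{-1}+\zeta\one\one^\T)^{-1}$ is dominated by both $\K'$ and $\E$, so it is feasible. Its rate is
\[
\frac12\log\frac{(1+\zeta\tau)\det\K'}{\det\E}.
\]
This equals Eq.~\eqref{eq:neg}, since $\det\K'=\psi^{m-1}(\psi+m\sigma)$.

For the converse, apply Theorem~\ref{thm:had} with $\B=\bv\bv^\T$ and $b_i=e_i/\sqrt\tau$. We have
\[
\det(\K'+\B)\ge(1+\zeta\tau)\det\K',\qquad
\prod_i(e_i+b_i^2)=\det\E\,\prod_i\Big(1+\frac{e_i}\tau\Big)\le\exp(1)\det\E.
\]
So the RDF of $\K'$ is at least $R_{\rm p}-1/(2\ln2)$.

\section{Proof of Theorem~\ref{thm:cluster}}\label{app:cluster}

\textit{1) Reduction to a $2\times2$ problem.}
Relax the constraints by requiring only that the block of $\D$ on cluster $j$ have trace at most $n_je_j$. By Lagrange duality, a matrix is optimal for this relaxation exactly when it meets these constraints and equals $\D(\K,\Q)$ for some $\Q=\diag(t_1^{-1}\I,t_2^{-1}\I)$. Here $t_j\in(0,\infty]$, and the $j$-th constraint must be tight if $t_j<\infty$.

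Use the orthonormal basis formed by the normalized cluster indicators and the eigenvectors of the $\mu_{j,k}$. In this basis, $\K$ and $\Q$ consist of one $2\times2$ block and $N-2$ scalars. Eq.~\eqref{eq:kkt} can be solved block by block. So $\D(\K,\Q)$ has the form stated in the theorem, with
\[
\Gm=\D(\Cm,\Theta),\qquad\Theta=\diag(\kappa_1/t_1,\kappa_2/t_2),
\]
and its rate is given by Eq.~\eqref{eq:rdf}.

Its block on cluster $j$ is $\min\{\K_j,t_j\}$ plus a multiple of $\one\one^\T$. The first term is a polynomial in $\K_j$, so this block has a constant diagonal. The optimum of the relaxation therefore meets the individual constraints and equals $\D^\star$. It remains to find all $(t_1,t_2)$ such that
\begin{equation}\label{eq:budget}
\kappa_j\Gm_{jj}+W_j(t_j)\le n_je_j,\quad\text{with equality if }t_j<\infty.
\end{equation}
At least one such pair exists, and each one gives $\D^\star$.

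\textit{2) An infinite level.}
By symmetry, let $t_2=\infty$. For the matrix $\Gm$ of case (c) with $j=1$,
\[
\Gm^{-1}-\Theta=\Cm^{-1}-\min\{1,\kappa_1/t_1\}\,\varepsilon_1\varepsilon_1^\T.
\]
The matrix $\Cm^{-1}-\varepsilon_1\varepsilon_1^\T$ is positive semidefinite and annihilates $\Cm\varepsilon_1$. Hence Eq.~\eqref{eq:kkt} holds, and $\Gm=\D(\Cm,\Theta)$. We have $\Gm_{11}=1-p$, $\Gm_{22}=1-pr^2$ and $\kappa_j+W_j(\infty)=n_j$. So Eq.~\eqref{eq:budget} is exactly case (c).

\textit{3) Finite levels and rank $2$ or $0$.}
If $\Cm-\Gm$ has rank $2$, Eq.~\eqref{eq:kkt} forces $\Gm=\Theta^{-1}$. This matrix equals $\D(\Cm,\Theta)$ exactly when $\Theta^{-1}\preceq\Cm$, which gives case (a). Similarly, $\Gm=\Cm$ holds exactly when $\Theta^{-1}\succeq\Cm$, which gives case (b).

\textit{4) Finite levels and rank $1$.}
Write $\Gm=\Cm-\alpha\alpha^\T$ with $\alpha\ne0$, and let $\Delta=\det\Gm$. The adjugate formula gives
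\[
\Gm^{-1}\alpha=\Delta^{-1}(\alpha_1-r\alpha_2,\ \alpha_2-r\alpha_1)^\T.
\]
The second condition of Eq.~\eqref{eq:kkt} says that this equals $\Theta\alpha$. Since $r>0$, both entries of $\alpha$ must be nonzero. Put $p=\alpha_1^2$ and $s=\alpha_2/\alpha_1$. Then $\Delta=1-r^2-p\,\omega(s)$, and the condition becomes Eq.~\eqref{eq:t}.

The symmetric matrix $\Gm^{-1}-\Theta$ annihilates $(1,s)^\T$ and has off-diagonal entry $-(r-ps)/\Delta$. Hence
\[
\Gm^{-1}-\Theta=\frac{r/s-p}{\Delta}\begin{pmatrix}s^2&-s\\-s&1\end{pmatrix}.
\]
The first condition of Eq.~\eqref{eq:kkt} is therefore $p\le r/s$. It forces $s>0$, and positivity of $t_1$ and $t_2$ then means $r<s<1/r$. Conversely, these inequalities imply
\[
\Delta\ge1-r^2-(r/s)\,\omega(s)=(1-rs)(1-r/s)>0.
\]
As $\Gm$ has at most one nonpositive eigenvalue, it follows that $\Gm\succ0$.

Eq.~\eqref{eq:budget} now reads as Eq.~\eqref{eq:map}. If exactly $m_j$ of the $\mu_{j,k}$ exceed $t_j$, it becomes
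\[
m_1\Delta=(1-rs)(x_1+p),\qquad m_2s\Delta=(s-r)(x_2+ps^2).
\]
Both equations are linear in $p$. The first is equivalent to Eq.~\eqref{eq:p}, and the second to
\[
p=\frac{m_2s(1-r^2)-x_2(s-r)}{s\,[m_2\omega(s)+s(s-r)]}.
\]
Both denominators are positive for $r<s<1/r$. Equating the two expressions gives Eq.~\eqref{eq:quartic}, which is case (d).

Finally, take the left side of Eq.~\eqref{eq:quartic} minus the right side. Its coefficient of $s^4$ is $rx_1(m_2+1)$, and its constant term is $-rx_2(m_1+1)$. If $x_1=x_2=0$, it equals $(1-r^2)s\,[m_1s(s-r)-m_2(1-rs)]$. So it vanishes identically only if $x_1=x_2=m_1=m_2=0$. In that case $p=0$, and the test fails.

\end{document}
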